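\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\zc}{z_{\mathrm c}}
\newcommand{\zb}{\bar z_{\mathrm c}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\Ht}{\mathsf{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Dt}{\Delta t}
\newcommand{\Dx}{\Delta x}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A sharp criterion for bulk universality]{A sharp criterion for bulk universality\\ of noncolliding random walks}
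\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the local statistics of $N$ noncolliding Bernoulli random walks at a large time $T$ converge to the extended discrete sine process. Nothing is assumed about the initial configuration, the jump probability, or the relative size of $N$ and $T$. The answer is given by the nonreal critical point $\zc$ of an explicit function $S$, and by the number $\Lambda=(\Im\zc)^2|S''(\zc)|$. Convergence holds if and only if $\zc/T$ has a nonreal limit and $\Lambda\to\infty$. The error is then of exact order $1/\Lambda$. Under the hypotheses of the universality theorem of Gorin and Petrov, this order is $1/T$.

Our upper bound has absolute constants and extends to mesoscopic distances. It implies bulk universality, with the same rate, for noncolliding Poisson walks and for the Dyson Brownian Motion with arbitrary initial data.
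\end{abstract}

\maketitle

\section{Introduction}

The \emph{noncolliding Bernoulli random walk} consists of $N$ particles on $\Z$. In each unit of time they independently jump one step to the right with probability $\beta\in(0,1)$ or remain in place, and they are conditioned on never meeting. By \cite{KOR}, this is the Markov chain $\vec X(t)=(X_1(t)<\dots<X_N(t))$ in which a move $\vec x\to\vec x'$ with all $x_i'-x_i\in\{0,1\}$ has probability
\begin{equation}\label{transition}
\frac{\mathsf V(\vec x')}{\mathsf V(\vec x)}\,\beta^{|\vec x'|-|\vec x|}(1-\beta)^{N-|\vec x'|+|\vec x|},
\qquad \mathsf V(\vec x)=\prod_{i<j}(x_j-x_i),\quad |\vec x|=\sum_i x_i.
\end{equation}
We start the chain from a deterministic configuration $\vec a$ and observe it near the site $0$ at times close to $T$.

Gorin and Petrov \cite[Theorem 2.7]{GP} proved that for fixed $\beta$ and $1\ll T\ll N$ the local statistics are within $o(1)$ of an extended discrete sine process, under two assumptions:
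\begin{enumerate}
\item[(A1)] There are scales $\mathsf D\ll T\ll\mathsf Q\ll N$ such that the density of $\vec a$ on every segment of length $\mathsf D$ in $[-\mathsf Q,\mathsf Q]$ is bounded away from $0$ and $1$.
\item[(A2)] For fixed $\mathsf R,\delta>0$, the sum of $1/a_i$ over $\mathsf RT\le|a_i|\le\delta N$ is bounded.
\end{enumerate}
Their theorem is a main input in Aggarwal's proof of universality for lozenge tilings \cite{Agg}. They point out that (A1) is not necessary, and they do not pursue a necessary and sufficient condition.

We find such a condition (Theorem \ref{thm:iff}), together with the exact order of the error (Theorems \ref{thm:main} and \ref{thm:lower}). The role of the large parameter is taken by a number $\Lambda$ computed from the initial data. It is of order $T$ under (A1)--(A2), but it can be much smaller. In Example \ref{ex}, the initial density on scale $T$ takes only the values $0$ and $1$, and $\Lambda$ is comparable to the number of particles that can reach the point of observation. There the sine process appears exactly when this number tends to infinity, however slowly.

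\subsection*{Comparison with earlier work}
To our knowledge, \cite{GP} has remained the most general result for this model. Related bulk limits for tilings of trapezoids, with a convergent or macroscopically regular boundary, are studied in \cite{Pet14,DM,Gor}. Huang \cite{Hua} approximates the inverse Kasteleyn matrix throughout large dilations of a fixed polygon. Himwich \cite{Him} proves an analogue of \cite{GP} for the rising GUE eigenvalue process, with error $O(T^{-1/2})$ for rigid initial data. For the Dyson Brownian Motion, the sine kernel is obtained in \cite{Joh,Shc,LY,CNV} under convergence or regularity hypotheses on the initial points. Appendix \ref{app} gives a bound free of such hypotheses. It also treats the Poisson case, where universality was predicted in \cite[Appendix A.1]{GP}.

We do not classify the limits that arise when our criterion fails. Nor do we address the conjecture on general tensor products in \cite[Appendix B]{GP}.

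\subsection*{Method}
We start from the double contour integral of \cite{GP} and use steepest descent with crossing contours, as in \cite{Oko}. The action $S$, the uniqueness of its nonreal critical point, and the staircase shape of $\Im S$ on the real line are also taken from \cite{GP}. We replace their approximation of sums by integrals with conformal estimates that hold for every configuration. These come from factoring $S'$ through a self-map of the upper half plane, a device familiar from the theory of generalized Nevanlinna functions \cite{DLLS}.

For necessity we use the height function. Its relation to the critical value of the action is well known in scaling limits, see e.g.\ \cite{Pet14,Pet15,Hua}. We show that at suitable values of $\beta$ this relation holds up to an absolute constant, and we reach all other values by monotonicity.

\subsection*{Outline}
Section \ref{sec:results} states the results. Section \ref{sec:action} studies the action. Section \ref{sec:kernel} proves the upper bound, and Section \ref{sec:nec} proves the criterion. Section \ref{sec:appl} contains the lower bound and the proofs of the applications. Appendix \ref{app} deals with the Poisson and Brownian cases.

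\section{Main results}\label{sec:results}

\subsection{Determinantal structure}
Let $\gamma=\log\frac{\beta}{1-\beta}$. For $t\in\Z_{\ge1}$ and $x\in\Z$, define an interval and a meromorphic function by
\[
I_{t,x}=(x-t,x),\qquad
F_{t,x}(z)=\frac{\Gamma(x-z)\Gamma(z-x+t)}{\Gamma(t)}\,e^{\gamma z}\prod_{i=1}^N(z-a_i).
\]
The zeros of $F_{t,x}$ are the initial particles in $I_{t,x}$. Its poles are the initially empty sites outside $I_{t,x}$. All of them are simple. Moving an endpoint of the interval by one gives
\begin{equation}\label{steps}
F_{t+1,x+1}(z)=\frac{x-z}{t}F_{t,x}(z),\qquad F_{t+1,x}(z)=\frac{z-x+t}{t}F_{t,x}(z).
\end{equation}
For two points $(t_1,x_1)$ and $(t_2,x_2)$ we write
\[
\Dt=t_1-t_2,\quad \Dx=x_1-x_2,\quad F_1=F_{t_1+2,x_1+1},\quad F_2=F_{t_2,x_2}.
\]

\begin{theorem}[{\cite[Theorem 2.1]{GP}}]
The point process $\{(t,X_i(t))\colon t\ge1,\ 1\le i\le N\}$ is determinantal, with kernel
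\begin{equation}\label{kernel}
K(t_1,x_1;t_2,x_2)=B+\frac{(-1)^{\Dx+1}}{t_1+1}\frac1{(2\pi\ii)^2}\int dz\oint dw\,\frac{F_2(z)}{F_1(w)}\frac1{w-z},
\end{equation}
where $B=\mathbf 1_{\Dt>0}\mathbf 1_{\Dx\ge0}(-1)^{\Dx+1}\binom{\Dt}{\Dx}$. The $z$ contour is an upward vertical line through a half-integer of $I_{t_2,x_2}$. The $w$ contour consists of small positively oriented circles around the zeros of $F_1$.
\end{theorem}

We have rewritten the formula of \cite{GP} using $\Gamma(z)\Gamma(1-z)=\pi/\sin\pi z$. The choice of the half-integer does not matter, since a zero of $F_1$ in $I_{t_2,x_2}$ is also a zero of $F_2$.

\subsection{Extended discrete sine kernel}
Let $\HH$ be the open upper half plane. The \emph{extended sine process} of slope $u\in\HH$ is the determinantal process on $\Z^2$ with kernel
\begin{equation}\label{sine}
K_u(t_1,x_1;t_2,x_2)=B-\frac1{2\pi\ii}\int_{\bar u}^u(1-v)^{\Dt}v^{-\Dx-1}\,dv,
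\end{equation}
where the path crosses $(-\infty,0)$. Absorbing $B$ as a residue at $0$ gives the form used in \cite{GP}.

Let $\theta_0,\theta_1,\theta_2$ be the angles at the vertices $0$, $-1$, $u/(1-u)$ of the triangle formed by these points. In particular, $\theta_2=\arg u$. The process is the particle configuration of a translation invariant ergodic Gibbs measure on lozenge tilings, or equivalently on noncolliding paths \cite{OR,KOS}. Under this measure, the probabilities that a site carries a particle which stays, a particle which jumps, or no particle are $\theta_0/\pi$, $\theta_1/\pi$, $\theta_2/\pi$, respectively.

\subsection{Bulk limit theorems}
Put $F=F_{T,0}$, and let $\mathfrak P$ and $\mathfrak H$ be its sets of zeros and poles. The \emph{action} $S=\log F$ has derivative
\begin{equation}\label{Sprime}
S'(z)=\gamma+\sum_{p\in\mathfrak P}\frac1{z-p}-\lim_{M\to\infty}\sum_{h\in\mathfrak H,\ |h|<M}\frac1{z-h}.
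\end{equation}
This function has at most one zero in $\HH$, counted with multiplicity (\cite[Lemma 5.1]{GP}, or Lemma \ref{lem:factor} below). When the zero exists, we call it $\zc$ and set
\[
\y=\Im\zc,\qquad u=\frac{\zc}{\zc+T},\qquad \Lambda=\y^2|S''(\zc)|.
\]
The angles $\theta_j$ of this slope are those of the triangle with vertices $0,-T,\zc$. We measure displacements $(s,x)$ from $(T,0)$ in the norm
\[
\|(s,x)\|=|x|\sin\theta_0+|s-x|\sin\theta_1\le|x|+|s-x|.
\]

\begin{theorem}\label{thm:main}
There are absolute constants $c_\circ,C>0$ with the following property. Let $N,\beta,\vec a,T$ be arbitrary data for which $\zc$ exists, and suppose that
\[
k:=1+\max_{i=1,2}\|(t_i-T,x_i)\|\le c_\circ\sqrt\Lambda.
\]
Then $t_1,t_2\ge1$ and
\begin{equation}\label{mainbound}
\bigl|K(t_1,x_1;t_2,x_2)-K_u(t_1,x_1;t_2,x_2)\bigr|\le\frac{Ck^2}{\Lambda}\,|1-u|^{\Dt}|u|^{-\Dx}.
\end{equation}
Moreover:
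\begin{enumerate}
\item[(a)] If $\Dt=0$, the right-hand side may be multiplied by $\sin\theta_2$.
\item[(b)] If $\theta_0,\theta_1,\theta_2\ge\theta>0$, then $Ck^2$ may be replaced by $C_\theta k$, where $C_\theta$ depends only on $\theta$.
\end{enumerate}
\end{theorem}

The factor $|1-u|^{\Dt}|u|^{-\Dx}$ is a gauge factor, which cancels in determinants. Thus, for slopes in a compact subset of $\HH$, correlation functions at distances up to $k$ are approximated with error $O(k/\Lambda)$.

\begin{theorem}\label{thm:iff}
Take any sequence of data $(N,\beta,\vec a,T)$ with $T\to\infty$, and let $u_*\in\HH$. The point processes $\{\vec X(T+t)\}_t$ converge near $x=0$ to the extended sine process of slope $u_*$ if and only if $\zc$ exists for all but finitely many terms of the sequence, and
\[
u\to u_*,\qquad \Lambda\to\infty.
\]
\end{theorem}

The rate $1/\Lambda$ cannot be improved for any initial configuration with slope in a compact subset of $\HH$, even if $K_u$ is replaced by another translation invariant process. Let $J(t,x)$ be the probability that a particle jumps from $x-1$ to $x$ between times $t-1$ and $t$. We will see that $J(t,x)=-K(t-1,x-1;t,x)$.

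\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ such that, if $\theta_0,\theta_1,\theta_2\ge\theta>0$ and $\Lambda\ge C\theta^{-4}$, then
\[
|J(t+1,x+1)-J(t,x)|\ge c\,\theta^4/\Lambda
\]
for at least one of the points $(t,x)=(T,0),(T+1,0),(T+1,1)$.
\end{theorem}

\subsection{Applications}
We begin with the setting of \cite{GP}.

\begin{corollary}\label{cor:GP}
For fixed $\beta$, under \textup{(A1)} and \textup{(A2)}, the ratio $\Lambda/T$ is bounded away from $0$ and $\infty$. The error $o(1)$ in \cite[Theorem 2.7]{GP} is therefore $O(1/T)$, and this order is attained for every such sequence of initial configurations.
\end{corollary}

The criterion is easy to apply whenever the action has a scaling limit.

\begin{corollary}\label{cor:limit}
Let $T\to\infty$. Suppose that, for some numbers $n>0$, the functions $\frac TnS'(T\zeta)$ converge locally uniformly in $\HH$ to a function $\Phi\not\equiv0$. Then the local statistics converge to an extended sine process if and only if $\Phi$ has a zero $\zeta_*\in\HH$ and $n\to\infty$. In that case the slope is $\zeta_*/(\zeta_*+1)$, and $\Lambda$ is of order $n$.
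\end{corollary}

\begin{example}\label{ex}
Let $\beta=\frac12$ and $1\le n\ll T$. Fill all sites $j$ with $|j+T/2|\le T^3$. Then empty the interval $(-T,0)$, except for $n$ consecutive sites next to $-T/2$. Also empty $n$ consecutive sites next to each of $T/2$ and $-3T/2$. The far empty sites contribute $O(T^{-2})$ to \eqref{Sprime}, so
\[
\Phi(\zeta)=\frac1{\zeta+1/2}-\frac1{\zeta-1/2}-\frac1{\zeta+3/2},\qquad \zeta_*=-\tfrac12+\ii.
\]
Hence $u\to(3+4\ii)/5$ for every choice of $n$, but the sine process appears if and only if $n\to\infty$.
\end{example}

\subsection*{Notation}
The letters $c,C$ and the symbols $O(\cdot)$, $\asymp$ refer to positive absolute constants, unless stated otherwise. We write $d_0=|\zc|$ and $d_1=|\zc+T|$, so that
\[
\sin\theta_0=\y/d_0,\qquad \sin\theta_1=\y/d_1,\qquad \sin\theta_2=T\y/(d_0d_1).
\]
We take $S_{t,x}=\log F_{t,x}$ to be the branch in $\HH$ whose imaginary part equals $\pi\#\{i\colon a_i>\xi\}$ at noninteger points $\xi\in I_{t,x}$. Then \eqref{steps} holds additively with principal logarithms. Statements about $S=S_{T,0}$ apply to every $S_{t,x}$ after a translation.

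\section{Geometry of the action}\label{sec:action}

\subsection{A factorization}
In this subsection and the next we assume that $\zc\in\HH$ is a zero of $S'$.

\begin{lemma}\label{lem:factor}
We have
\begin{equation}\label{factor}
S'(z)=\frac{(z-\zc)(z-\zb)}{z(z+T)}\,\NN(z),\qquad
\Im\NN(z)=\Im z\sum_{v\in\mathfrak P\cup\mathfrak H}\frac{|v(v+T)|}{|\zc-v|^2|z-v|^2}.
\end{equation}
In particular, $\NN$ maps $\HH$ to $\HH$, the zero $\zc$ is simple and unique, and $|\NN(\zc)|=\Lambda d_0d_1/(2\y^3)$.
\end{lemma}

\begin{proof}
Put $\omega_v=|\zc-v|^{-2}$ for $v\in\mathfrak P$, and $\omega_v=-|\zc-v|^{-2}$ for $v\in\mathfrak H$. The equation $\Im S'(\zc)=0$ says that $\sum_v\omega_v=0$. The second divided difference of \eqref{Sprime} at $z,\zc,\zb$ is
\[
\frac{S'(z)}{(z-\zc)(z-\zb)}=\sum_v\frac{\omega_v}{z-v}.
\]
Multiply by $z(z+T)$ and use $\sum_v\omega_v=0$ to obtain the absolutely convergent series
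\[
\NN(z)=\sum_v\omega_v\Bigl(v+\frac{v(v+T)}{z-v}\Bigr).
\]
Since $\mathfrak P\subset(-T,0)$ and $\mathfrak H\cap(-T,0)=\varnothing$, we have $\omega_v\,v(v+T)\le0$ for all $v$. This gives \eqref{factor}.
\end{proof}

By the Schwarz--Pick lemma,
\begin{equation}\label{pick}
\bigl|\log|\NN(z)/\NN(z')|\bigr|\le\operatorname{dist}_{\HH}(z,z'),
\end{equation}
where the distance is hyperbolic.

\begin{lemma}\label{lem:size}
We have $\Lambda\le2\pi^2\y^2$ and $\Lambda\le\pi\y\sin\theta_2+4\le\pi T+4$. In particular, if $\Lambda\ge8$, then
\begin{equation}\label{size}
\y\ge\frac{\Lambda}{2\pi},\qquad \frac{d_j}{\y}\le\frac{d_0d_1}{\y^2}\le\frac{2\pi T}{\Lambda}\quad(j=0,1).
\end{equation}
\end{lemma}

\begin{proof}
The sums of $|\zc-v|^{-2}$ over $\mathfrak P$ and over $\mathfrak H$ have a common value $\sigma$, and $\Lambda\le2\y^2\sigma$ by \eqref{Sprime}. One of the two sets has no point at distance less than $\frac12$ from $\Re\zc$. Hence $\sigma\le2\sum_{j\ge0}(j+\frac12)^{-2}=\pi^2$.

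The function $v\mapsto\y|\zc-v|^{-2}$ is unimodal with maximum $1/\y$. Its integral is $\theta_2$ over $(-T,0)$, and $\pi-\theta_2$ over the complement. Therefore $\y\sigma\le\min(\theta_2,\pi-\theta_2)+2/\y\le\frac\pi2\sin\theta_2+2/\y$.
\end{proof}

\subsection{Behavior near and far from the critical point}
Let $D=\{|z-\zc|\le\y/2\}$.

\begin{lemma}\label{lem:local}
There are an absolute constant $r>0$ and a univalent map $\phi\colon\{|\alpha|<2r\}\to D$ with $\phi(0)=\zc$ and
\[
S(\phi(\alpha))=S(\zc)+\Lambda\alpha^2,\qquad|\phi(\alpha)-\phi(\alpha')|\asymp\y|\alpha-\alpha'|.
\]
If $L$ is holomorphic on $D$ and $\y|L'|\le\varepsilon\Lambda$ there, with $\varepsilon\le c$, then $S+L$ has a critical point $z'=\zc+O(\varepsilon\y)$. At this point
\[
(S+L)''(z')=S''(\zc)(1+O(\varepsilon)),\qquad(S+L)(z')=(S+L)(\zc)+O(\varepsilon^2\Lambda).
\]
\end{lemma}

\begin{proof}
By \eqref{factor} and \eqref{pick}, $|S'(z)|\asymp\Lambda|z-\zc|/\y^2$ on $D$. So the function $(S(\zc+\y\zeta)-S(\zc))/(\Lambda\zeta^2)$ is $O(1)$ for $|\zeta|\le\frac12$, and it has modulus $\frac12$ at $\zeta=0$. Taking a square root near $0$ and inverting gives $\phi$. The other claims follow from Rouch\'e's theorem on the circle $|z-\zc|=C\varepsilon\y$ and from Cauchy's estimates.
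\end{proof}

The next lemma controls the action far from $\zc$. Define
\[
\g(z)=\max_{j=0,1}\frac{d_j}{\y}\log\Bigl(1+\frac{|z-\zc|}{d_j}\Bigr).
\]
Since $d_j\ge\y$, we have $|z-\zc|\le\y e^{\g(z)}$.

\begin{lemma}\label{lem:growth}
Let $\CC$ be a piecewise smooth curve in $\HH$ from $\zc$ to $z$, and let $\ell=\int_\CC|S'(w)||dw|$. Then $\g(z)\le C(1+\ell/\Lambda)$.
\end{lemma}

\begin{proof}
Let $\xi=\Re\zc$. Consider an annulus $\mathcal A=\{R<|w-\xi|<2R\}$ with $R=2^m\y$, $m\ge1$, and $2R\le|z-\xi|$. We first show that
\begin{equation}\label{annulus}
\int_{\CC\cap\mathcal A}|\NN(w)||dw|\ge cR\,|\NN(\xi+\ii R)|.
\end{equation}
For $\rho\in(R,2R)$, let $w(\rho)$ be the first point of $\CC$ at distance $\rho$ from $\xi$. Map $\HH$ onto the unit disc by $M(w)=(w-\xi-\ii R)/(w-\xi+\ii R)$. Then
\[
|M(w(\rho))-M(w(\rho'))|\ge\tfrac29|\rho-\rho'|/R.
\]
So the image $\mu$ of the measure $d\rho/R$ gives mass at most $\frac92\delta$ to each set of diameter $\delta$. For such a measure, Carleson's embedding theorem \cite[Theorem 9.3]{Dur} gives $\int|f|\,d\mu\le C\|f\|_{H^1}$ for every $f$ in the Hardy space $H^1$ of the disc.

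Take $f=(-1/\NN)^{1/2}\circ M^{-1}$, with values in the first quadrant. The mean value property gives $\|f\|_{H^1}\le\Re f(0)+\Im f(0)\le\sqrt2|f(0)|$. By Jensen's inequality,
\[
\frac1R\int_R^{2R}|\NN(w(\rho))|\,d\rho\ge\Bigl(\int|f|\,d\mu\Bigr)^{-2}\ge c\,|\NN(\xi+\ii R)|,
\]
and \eqref{annulus} follows.

By \eqref{pick}, the right-hand side of \eqref{annulus} is at least $c\y|\NN(\zc)|$. On $\mathcal A$, the rational factor in \eqref{factor} has modulus at least $cR^2/((d_0+R)(d_1+R))$. Thus $\mathcal A$ contributes to $\ell$ at least
\[
c\Lambda\,\frac{Rd_0}{\y(d_0+R)}\cdot\frac{Rd_1}{\y(d_1+R)}\ge\frac c2\,\Lambda\,\frac{d_j}{\y}\log\frac{d_j+2R}{d_j+R}\qquad(j=0,1),
\]
because each of the two fractions on the left is at least $\frac12$. The sum over $m$ telescopes, and the lemma follows.
\end{proof}

\subsection{Level lines}
Here we do not assume that $\zc$ exists. Let
\[
m_0=\#\{i\colon a_i\ge0\},\qquad m_1=\#\{i\colon a_i>-T\},\qquad \Sigma_m=\{\pi m<\Im s<\pi(m+1)\}.
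\]

\begin{lemma}\label{lem:cover}
For $m\in\Z$, the map $S\colon S^{-1}(\Sigma_m)\to\Sigma_m$ is proper. Its degree is $2$ if $m_0\le m<m_1$, and $1$ otherwise. In the first case there are poles $h^-\le-T$, $h^+\ge0$ and a zero $p\in(-T,0)$ of $F$, not depending on $\gamma$, with these properties:
\begin{enumerate}
\item[(i)] As $s\in\Sigma_m$ goes to the right along a horizontal line, its two preimages tend to $h^-$ and $h^+$. As it goes to the left, one tends to $p$, and the other tends to $\infty$ with $\pi\Re z+\gamma\Im z$ bounded.
\item[(ii)] At noninteger real points, $\Im S\le\pi m$ on $(-\infty,h^-)\cup(p,h^+)$, and $\Im S\ge\pi(m+1)$ on $(h^-,p)\cup(h^+,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the real line, $\Im S/\pi$ is an integer-valued step function which goes up by one at poles and down by one at zeros. It rises from $-\infty$ to $m_1$, falls to $m_0$ inside $(-T,0)$, and then rises to $+\infty$. So it passes between $m$ and $m+1$ at one pole $h^-$ if $m<m_1$, at one zero $p$ if $m_0\le m<m_1$, at one pole $h^+$ if $m\ge m_0$, and nowhere else. This gives (ii).

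The function $F$ is $e^{\gamma z}/\sin\pi z$ times a real-rooted polynomial. Hence, with constants depending on the data,
\begin{equation}\label{infinity}
\Im S=\pi\Re z+\gamma\Im z+O(1),\qquad \Re S=\gamma\Re z-\pi\Im z+O(\log|z|).
\end{equation}
The first relation holds throughout $\HH$, and the second as $\Im z\to\infty$. If $z\to\infty$ with $\Im S$ bounded, it follows that $\Re S\to-\infty$. Also $\Re S\to-\infty$ at zeros, $\Re S\to+\infty$ at poles, and $\Im S$ tends to a multiple of $\pi$ at all other real points. So the map is proper.

When $\Re s\to+\infty$ along a horizontal line, the preimages must approach poles. Near a pole $h$, the function $S+\log(z-h)$ is holomorphic. Hence there is exactly one preimage near each of $h^\pm$ that exists, and there is no other. This gives the degree. In the same way, when $\Re s\to-\infty$, exactly one preimage approaches $p$, and the remaining one must go to $\infty$.
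\end{proof}

\section{Asymptotics of the kernel: proof of Theorem \ref{thm:main}}\label{sec:kernel}

We take $c_\circ$ small in terms of the other constants below, none of which depends on it. Since $k\ge1$, this makes $\Lambda$ large and $k/\Lambda\le k^2/\Lambda\le c_\circ^2$ small.

\subsection{Neighboring actions}
Put $n_j=\lceil kd_j/\y\rceil$. By \eqref{size},
\begin{equation}\label{nj}
n_j\le Ck\min(d_j,T)/\Lambda.
\end{equation}
Let $F^\pm=e^{S^\pm}$ be the functions $F_{t,x}$ whose intervals are
\[
I^-=(-T+n_1,-n_0),\qquad I^+=(-T-n_1,n_0).
\]
Call $F_{t,x}$ \emph{intermediate} if $I^-\subset I_{t,x}\subset I^+$. The definition of $k$ shows that $t_1,t_2\ge1$ and that $F,F_1,F_2$ are intermediate.

Let $F_\bullet=e^{S_\bullet}$ be intermediate. By \eqref{steps}, each of $F_\bullet/F^-$ and $F^+/F_\bullet$ is a polynomial $\Pi$. It has at most $2n_0$ roots in $[-n_0,n_0]$, at most $2n_1$ roots in $[-T-n_1,-T+n_1]$, and no others. Consequently,
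\begin{equation}\label{poly}
\y|S_\bullet'-S'|\le Ck\ \text{ on }D,\qquad\log|\Pi(z)/\Pi(\zc)|\le Ck\,\g(z)\ \text{ on }\HH.
\end{equation}

By Lemma \ref{lem:local}, $S^\pm$ has a critical point $\zc+O(k\y/\Lambda)$, with critical value $S^\pm(\zc)+O(1)$. Its parameters $\Lambda,\y,d_0,d_1$ are comparable to those of $S$. Joining this critical point to a point of $D$ by a segment, we get the following form of Lemma \ref{lem:growth}. For any curve from $D$ to $z$ in $\HH$,
\begin{equation}\label{growthpm}
\g(z)\le C\Bigl(1+\frac1\Lambda\int|(S^\pm)'(w)||dw|\Bigr).
\end{equation}

\subsection{Steepest descent and ascent contours}\label{sub:contours}
We describe the contours in $\HH$ and complete them by reflection. Their \emph{central parts} are $\phi([-\ii r,\ii r])$ for $\CC_z$, and $\phi([-r,r])$ for $\CC_w$.

Choose $s^\pm$ with $\Im s^\pm\in\pi(\Z+\frac12)$ and $|s^\pm-S^\pm(\zc)\mp r^2\Lambda|\le\pi/2$. By \eqref{poly} and Rouch\'e's theorem, the equation $S^-(\phi(\alpha))=s^-$ has a root within $O(k/\Lambda)$ of each of $\ii r$ and $-\ii r$. Similarly, $S^+(\phi(\alpha))=s^+$ has a root within $O(k/\Lambda)$ of each of $r$ and $-r$. Join these four roots to the nearby ends of the central parts by straight \emph{links} in the $\alpha$ plane.

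From the ends of the links, continue along \emph{tails} $\chi(\tau)$, $\tau\ge0$, defined by
\[
S^-(\chi(\tau))=s^--\tau\quad\text{on }\CC_z,\qquad S^+(\chi(\tau))=s^++\tau\quad\text{on }\CC_w.
\]
The critical values of $S^\pm$ correspond to $\tau=-r^2\Lambda+O(1)$. By Lemma \ref{lem:cover}, each $\chi$ is therefore defined and univalent on the half-strip $\{\Re\tau>-1,\ |\Im\tau|<\pi/2\}$. The same lemma shows that the tails of $\CC_z$ end at a point $p\in I^-$ and at $\infty$, and that the tails of $\CC_w$ end at real points on the two sides of $I^+$. We orient $\CC_z$ so that it passes $\zb,p,\zc$ in this order. We orient $\CC_w$ so that it winds once positively around $I^+$.

Let $\tau\ge0$ and $|\tau'-\tau|<1$. By \eqref{growthpm}, $\g(\chi(\tau'))\le C(1+\tau/\Lambda)$. Together with \eqref{poly}, this gives, for every intermediate $F_\bullet$,
\begin{equation}\label{tails}
\left|\frac{F_\bullet(\chi(\tau'))}{F_\bullet(\zc)}\right|^{\pm1}\le e^{-r^2\Lambda/2-\tau/2},\qquad|\chi(\tau)-\zc|\le C\y e^{\tau/4}.
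\end{equation}
The exponent is $+1$ for tails of $\CC_z$ and $-1$ for tails of $\CC_w$.

Taking $F_\bullet=F$, we see that $|F|<|F(\zc)|$ on $\CC_z$ and $|F|>|F(\zc)|$ on $\CC_w$, except at $\zc$ and $\zb$. So the contours meet only at these two points. For the same reason, the image under $\chi$ of the disc $|\tau'-\tau|<1$ avoids the other contour. Koebe's one-quarter theorem then gives
\begin{equation}\label{koebe}
|\chi'(\tau)|\le4\operatorname{dist}\bigl(\chi(\tau),\ \R\cup\text{the other contour}\bigr).
\end{equation}

In \eqref{kernel}, evaluate the $w$ integral by residues. The resulting function of $z$ is holomorphic off $\R\setminus I_{t_2,x_2}$. By \eqref{infinity}, it decays exponentially between the vertical direction and the direction of $\CC_z$. So we may move the $z$ contour to $\CC_z$.

The contour $\CC_w$ winds once around the zeros of $F_1$ and around the arc of $\CC_z$ from $\zb$ to $\zc$. It does not wind around the rest of $\CC_z$. Accounting for the residue at $w=z$, we get
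\begin{equation}\label{split}
K=B-\frac1{2\pi\ii}\int_{\zb}^{\zc}G(z)\,dz+\frac{G(\zc)}{(2\pi\ii)^2}\,\mathcal R,
\end{equation}
where the single integral crosses $I^-$, and
\begin{gather*}
G(z)=\frac{(-1)^{\Dx+1}}{t_1+1}\frac{F_2(z)}{F_1(z)}=\frac{t_1!}{(t_2-1)!}\frac{(z-x_2+1)_{t_2-1}}{(z-x_1)_{t_1+1}},\\
\mathcal R=\int_{\CC_z}\oint_{\CC_w}\frac{F_2(z)}{F_2(\zc)}\frac{F_1(\zc)}{F_1(w)}\frac{dw\,dz}{w-z}.
\end{gather*}
Here $(z)_n=z(z+1)\cdots(z+n-1)$.

\subsection{The double integral}
We claim that
\begin{equation}\label{Rbound}
|\mathcal R|\le Ck\y/\Lambda.
\end{equation}
On the central parts and links, \eqref{poly} bounds each of the two ratios in $\mathcal R$ by $\exp(-|\Re\alpha^2|\Lambda+Ck|\alpha|)$, where $\alpha$ is the parameter of the point. This bound is $O(1)$, and on the links it is $O(e^{-r^2\Lambda/2})$. On the tails, $|\chi'(\tau)|\le C\y e^{\tau/4}$ by \eqref{tails} and \eqref{koebe}. Hence the modulus of each ratio has integral $O(\y)$ over its contour.

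If one variable lies on a tail, then $|\chi'(\tau)|/|w-z|\le4$ by \eqref{koebe}, and the contribution is $O(\y e^{-r^2\Lambda/2})$. If one lies on a link and the other does not lie on a tail, then $|w-z|\ge c\y$, and we get the same bound. If the variables lie on central parts in opposite half planes, then $|w-z|\ge\y$, and two Gaussian integrals give $O(\y/\Lambda)$.

It remains to consider the central parts in one half plane, say $\HH$. Up to sign, their contribution is
\[
\int_{-\ii r}^{\ii r}d\alpha\int_{-r}^{r}d\alpha'\,e^{\Lambda(\alpha^2-\alpha'^2)}\frac{A(\alpha,\alpha')}{\alpha'-\alpha}.
\]
Here $A$ is the product of $\phi'(\alpha)\phi'(\alpha')(\alpha'-\alpha)/(\phi(\alpha')-\phi(\alpha))$ with the ratios $F_2/F$ at $\phi(\alpha)$ and $F/F_1$ at $\phi(\alpha')$, each normalized to be $1$ at $\zc$. The first factor is holomorphic and $O(\y)$ for $|\alpha|,|\alpha'|<2r$. So \eqref{poly} gives
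\[
|A(\alpha,\alpha')-A(0,0)|\le C\y k\varrho\,e^{Ck\varrho},\qquad\varrho=|\alpha|+|\alpha'|\le\sqrt2\,|\alpha'-\alpha|.
\]
The term $A(0,0)$ contributes zero, because its integrand is odd under $(\alpha,\alpha')\mapsto(-\alpha,-\alpha')$. The rest is $O(k\y/\Lambda)$, since $k^2\le\Lambda$. This proves \eqref{Rbound}.

\subsection{The single integral}
Let $v=z/(z+T)$, and define $G_0$ by
\[
G_0(z)\,dz=T^{\Dt+1}z^{-\Dx-1}(z+T)^{\Dx-\Dt-1}dz=(1-v)^{\Dt}v^{-\Dx-1}dv.
\]
With $G_0$ in place of $G$, the first two terms of \eqref{split} equal $K_u$. We compare $G$ and $G_0$ on the annulus $\mathcal V=\{|u|/2\le|v|\le2|u|\}$. Note that $|u|=d_0/d_1$.

For an intermediate interval $(-T-m,x)$ of length $t=T+m+x$, the factors in \eqref{steps} are
\[
\frac{x-z}{t}=\frac{-z}{T}\Bigl(1-\frac{m+x/v}{t}\Bigr),\qquad
\frac{z+T+m}{t}=\frac{z+T}{T}\Bigl(1-\frac{mv+x}{t}\Bigr).
\]
We have $|x|\le n_0$ and $|m|\le n_1$. By \eqref{size}, on $\mathcal V$ the two brackets are $1+O(k\sin\theta_0/\Lambda)$ and $1+O(k\sin\theta_1/\Lambda)$, respectively. To pass from $F_2$ to $F_1$, we move the right endpoint by $\Dx+1$ and the left endpoint by $\Dt-\Dx+1$. Also $T/(t_1+1)=1+O(k/\Lambda)$ by \eqref{nj}. Therefore, on $\mathcal V$,
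\begin{equation}\label{ratio}
|G/G_0-1|\le\frac{Ck}{\Lambda}\bigl(1+\|(\Dt,\Dx)\|\bigr)\le\frac{Ck^2}{\Lambda}.
\end{equation}
Write $W=|1-u|^{\Dt}|u|^{-\Dx}$. Since $\y|G_0(\zc)|=W\sin\theta_2$, the last term of \eqref{split} is $O(kW\sin\theta_2/\Lambda)$. This fits all three bounds of the theorem. It remains to estimate the integral of $(G-G_0)\,dz$ from $v=\bar u$ to $v=u$.

The poles of $G$ lie within $n_0$ of $0$ or within $n_1$ of $-T$. By \eqref{size}, the first group has $|v|\le Ck|u|/\Lambda$, and the second has $|v|\ge|u|\Lambda/(Ck)$. So the path may be taken inside $\mathcal V$, crossing the negative axis.

If $\Dt\ge0$, the path may cross the positive axis instead. Indeed, in this case both forms are regular at $v=1$. Moreover, the residues of $G$ in the first group, at $z=x_1-j$, add up to
\[
\sum_{j=0}^{\Dx}(-1)^j\binom{t_1}{j}\binom{\Dx-j+t_2-1}{t_2-1}.
\]
This is the coefficient of $v^{\Dx}$ in $(1-v)^{t_1}(1-v)^{-t_2}$, which is the residue of $G_0$ at $0$.

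Take the arc of the circle $|v|=|u|$ that crosses the negative axis if $\Dt<0$, and the positive axis if $\Dt>0$. If $\Dt=0$, take the shorter arc. On the chosen arc, $|1-v|^{\Dt}|v|^{-\Dx}\le W$. Thus $\int|G_0\,dz|\le2\pi W$, and $\int|G_0\,dz|\le\pi W\sin\theta_2$ when $\Dt=0$. With \eqref{ratio}, this proves \eqref{mainbound} and (a).

For (b), by the first inequality in \eqref{ratio}, it suffices to find a path with
\[
\int|G_0\,dz|\le\frac{C_\theta W}{1+|\Dt|+|\Dx|}.
\]
If $|\Dx|\le2|\Dt|/\sin\theta$, the same arc works. Indeed, $\log|1-v|$ is monotone on each half of it, and near $u$ its derivative in $\arg v$ is bounded below in terms of $\theta$.

Otherwise, go radially from $u$ to $2^{\operatorname{sgn}\Dx}u$, follow the new circle in the direction prescribed above, and return symmetrically. On the radial segment, $|v|/|1-v|\le1/\sin\theta$. Hence $|1-v|^{\Dt}|v|^{-\Dx}\le W|v/u|^{-\Dx/2}$ there, and this quantity is at most $2^{-|\Dx|/2}W$ on the new arc. The integral is then $O(W/|\Dx|)$. Theorem \ref{thm:main} is proved.\qed

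\section{The height function: proof of Theorem \ref{thm:iff}}\label{sec:nec}

\subsection{The mean height}
Define
\[
\Ht(t,x)=\mathbb E\,\#\{i\colon X_i(t-1)\ge x\}.
\]
We write $\Ht(t,x;\gamma)$ when the parameter varies and $\vec a$ stays fixed. Note that $J(t,x)=\Ht(t+1,x)-\Ht(t,x)$.

\begin{lemma}\label{lem:height}
For $t\ge2$ and a half-integer $\xi\in I_{t,x}$,
\begin{equation}\label{height}
\Ht(t,x)=\#\{i\colon a_i>\xi\}+\frac1{(2\pi\ii)^2}\int_{\xi-\ii\infty}^{\xi+\ii\infty}dz\oint dw\,\frac{F_{t,x}(z)}{F_{t,x}(w)}\frac1{(w-z)^2},
\end{equation}
where $w$ runs over small circles around the $a_i$. Moreover, $J(t,x)=-K(t-1,x-1;t,x)$.
\end{lemma}

\begin{proof}
The $w$ integral, divided by $2\pi\ii$, is the sum of $F_{t,x}(z)/(F_{t,x}'(p)(z-p)^2)$ over the zeros $p$. This sum has residue $1$ at each zero, so the right-hand side of \eqref{height} does not depend on $\xi$. By \eqref{steps},
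\begin{align*}
\frac{F_{t,x}(z)}{F_{t,x}(w)}-\frac{F_{t,x+1}(z)}{F_{t,x+1}(w)}&=\frac{z-w}{t}\,\frac{F_{t-1,x}(z)}{F_{t+1,x+1}(w)},\\
\frac{F_{t+1,x}(z)}{F_{t+1,x}(w)}-\frac{F_{t,x}(z)}{F_{t,x}(w)}&=\frac{z-w}{t}\,\frac{F_{t,x}(z)}{F_{t+1,x}(w)}.
\end{align*}
By the first identity and \eqref{kernel}, both sides of \eqref{height} decrease by $K(t-1,x;t-1,x)$ when $x$ increases by one. Both vanish for large $x$, so they agree. The second identity then gives the formula for $J$.
\end{proof}

The next estimate does not require $\Lambda$ to be large.

\begin{proposition}\label{prop:height}
Suppose that $\zc$ exists and that $\eta=\Im S(\zc)/\pi$ is at distance at least $\frac14$ from $\Z$. Then $\Lambda\ge\pi/8$ and $|\Ht(T,0)-\eta|\le C_0$, where $C_0$ is an absolute constant.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:factor} and \ref{lem:cover}, $S$ is a double cover of the strip $\Sigma_{\lfloor\eta\rfloor}$ with one simple branch point. Hence there is a univalent map
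\[
\psi\colon\Omega=\{|\Im\alpha^2|<\pi/4\}\to\HH,\qquad S(\psi(\alpha))=S(\zc)+\alpha^2.
\]
The Schwarz lemma on the disc $|\alpha|<\sqrt\pi/2$ gives $|\psi'(0)|\le4\y/\sqrt\pi$. Since $S''(\zc)\psi'(0)^2=2$, we get $\Lambda\ge\pi/8$.

Take $\psi(\ii\R)$ and $\psi(\R)$, completed by reflection, as the $z$ and $w$ contours. Their ends are described by Lemma \ref{lem:cover}. Indent the $z$ contour near $p$ so that it crosses $\R$ at a half-integer $\xi$. Deform \eqref{height} as in Section \ref{sub:contours}. The residue at $w=z$ is now $F(z)(1/F)'(z)=-S'(z)$, and
\[
\#\{i\colon a_i>\xi\}+\frac1{2\pi\ii}\int_{\zb}^{\zc}S'(z)\,dz=\eta.
\]
So $\Ht(T,0)-\eta$ is the iterated integral of $e^{S(z)-S(w)}(w-z)^{-2}/(2\pi\ii)^2$ over the new contours. After integration in $w$ the integrand is regular at $p$, so the indentation can be removed.

Let $\alpha\in\ii\R$ and $\alpha'\in\R$ be the parameters of $z$ and $w$. Then $|e^{S(z)-S(w)}|=e^{-|\alpha|^2-|\alpha'|^2}$. The domain $\Omega$ contains the discs of radii $c/(1+|\alpha|)$ and $c/(1+|\alpha'|)$ around these parameters. Suppose that $z,w$ lie in opposite half planes, or that $\max(|\alpha|,|\alpha'|)>\frac14$. Then the corresponding neighborhoods of $z$ and $w$ are disjoint. Applying the one-quarter theorem to both gives
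\[
\frac{|\psi'(\alpha)\psi'(\alpha')|}{|w-z|^2}\le C(1+|\alpha|)(1+|\alpha'|).
\]
These regions thus contribute $O(1)$.

Finally, for $|\alpha|,|\alpha'|\le\frac12$, Koebe's distortion theorem \cite[Chapter 1]{Pom} shows that $|\psi(\alpha')-\psi(\alpha)|\asymp|\psi'(0)||\alpha'-\alpha|$. Taking the mixed derivative of the logarithm of the difference quotient, we find
\[
\frac{\psi'(\alpha)\psi'(\alpha')}{(\psi(\alpha')-\psi(\alpha))^2}=\frac1{(\alpha'-\alpha)^2}+O(1),\qquad|\alpha|,|\alpha'|\le\tfrac14.
\]
The iterated integral of $e^{\alpha^2-\alpha'^2}(\alpha'-\alpha)^{-2}$ over this region converges, by an integration by parts in $\alpha'$. It does not depend on the data.
\end{proof}

\subsection{Varying the jump probability}

\begin{lemma}\label{lem:gamma}
\textup{(i)} The function $\Ht(t,x;\gamma)$ is nondecreasing in $\gamma$.

\textup{(ii)} For each integer $m$ with $m_0\le m<m_1$, there is $\gamma\in\R$ for which $\zc$ exists and $\Im S(\zc)=\pi(m+\frac12)$.
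\end{lemma}

\begin{proof}
(i) The noncolliding trajectories up to time $t-1$ form a finite distributive lattice under pointwise minimum and maximum. By \eqref{transition}, the probability of a trajectory is proportional to $\mathsf V(\vec x)e^{\gamma|\vec x|}$, where $\vec x$ is its final configuration. Each factor $x_j-x_i$ is log-supermodular. By the FKG inequality \cite{FKG}, increasing functions are nonnegatively correlated under such a measure. The derivative of $\Ht$ in $\gamma$ is the covariance of the increasing functions $\#\{i\colon x_i\ge x\}$ and $|\vec x|$.

(ii) Let $\sigma=\pi(m+\frac12)$, and let $h^-<p<h^+$ be as in Lemma \ref{lem:cover}. We consider paths in $\HH$ with noninteger real endpoints. Let $U$ be the set of $\gamma$ for which some path in $\{\Im S>\sigma\}$ joins $(h^-,p)$ to $(h^+,\infty)$. Let $U'$ be the set of $\gamma$ for which some path in $\{\Im S<\sigma\}$ joins $(-\infty,h^-)$ to $(p,h^+)$.

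Both sets are open. They are disjoint, since two such paths would cross. The action depends on $\gamma$ only through the term $\gamma z$. Testing fixed semicircles, we see that $U$ contains all large $\gamma$ and $U'$ all very negative $\gamma$. Hence some $\gamma$ lies in neither set.

Suppose that for this $\gamma$ the level set $\{\Im S=\sigma\}$ has no critical point. By Lemma \ref{lem:cover}, it consists of two disjoint curves which join $\{p,\infty\}$ to $\{h^-,h^+\}$. The region between them borders two opposite intervals of the four above, and $\Im S-\sigma$ has constant sign in it. Thus $\gamma\in U\cup U'$, a contradiction.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:iff}}
Sufficiency follows from Theorem \ref{thm:main} and the continuity of $K_u$ in $u$.

Conversely, assume convergence to the process of slope $u_*$. Let $\pi_0,\pi_1,\pi_2>0$ be its densities of stays, jumps and empty sites. Suppose a site $x'<x$ is empty at time $t-1$. Then the indicator of a jump from $x-1$ to $x$ equals the number of particles in $(x',x)$ at time $t-1$ minus this number at time $t$. In the limit such a site exists almost surely. So the jump probabilities converge along with the particle densities, and for fixed $(s,x)$,
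\begin{equation}\label{linear}
\Ht(T+s,x;\gamma)-\Ht(T,0;\gamma)\to(s-x)\pi_1-x\pi_0.
\end{equation}

Write $H=\Ht(T,0;\gamma)$. We have $H\ge m_0$, and $\Ht(T-j,-j;\gamma)\le m_1$ for $0\le j<T$. By \eqref{linear}, $m_1-H\to\infty$. Choose the integer $m$ with
\[
H+C_0<m+\tfrac12\le H+C_0+1.
\]
Eventually $m_0\le m<m_1$. Let $\gamma^*$ be given by Lemma \ref{lem:gamma}(ii), and mark with a star all objects at this parameter. By Proposition \ref{prop:height},
\[
H<\Ht(T,0;\gamma^*)\le H+2C_0+1,\qquad\Lambda^*\ge\pi/8.
\]
Hence $\gamma^*>\gamma$ by monotonicity, and $\y^*\ge c$ by Lemma \ref{lem:size}. Using monotonicity again, for fixed $(s,x)$ we get
\begin{equation}\label{onesided}
\Ht(T+s,x;\gamma^*)-\Ht(T,0;\gamma^*)\ge(s-x)\pi_1-x\pi_0-2C_0-1-o(1).
\end{equation}

\smallskip\noindent\emph{Step 1: $\zc^*/T$ stays in a compact subset of $\HH$.}
Otherwise some angle $\theta_l^*$ tends to $0$ along a subsequence. If $l=2$, we may assume that the other two angles are bounded below, so that $\y^*/T\to\infty$. If $l=0$ or $1$, then $\y^*/d_l^*\to0$, and $d_l^*\to\infty$ because $\y^*\ge c$.

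Fix a large integer $j$. Choose $(s,x)$ and an integer $q$ as follows:
\[
\begin{array}{c|ccc}
l&0&1&2\\\hline
(s,x)&(-j,-j)&(j,0)&(0,j)\\
q&0&0&-j
\end{array}
\]
In each case $(s-x)\pi_1-x\pi_0=q+j\pi_l$. By \eqref{steps}, the function $L=S_{T+s,x}-S_{T,0}$ equals, up to a real constant and respectively for $l=0,1,2$,
\[
-\sum_{i=1}^{j}\log(-i-z),\qquad\sum_{i=0}^{j-1}\log(z+T+i),\qquad\sum_{i=0}^{j-1}\log\frac{i-z}{z+T-1-i}.
\]
In each case $\Im L(\zc^*)\to\pi q$, and $\y^*|L'|\to0$ uniformly on $D^*$. Since $\Lambda^*\ge\pi/8$, Lemma \ref{lem:local} shows that $S_{T+s,x}^*$ has a critical point at which its imaginary part is $\pi(m+\frac12+q)+o(1)$.

By Proposition \ref{prop:height}, the left-hand side of \eqref{onesided} is at most $q+2C_0+o(1)$. Thus $j\pi_l\le4C_0+1$, which is false for large $j$.

\smallskip\noindent\emph{Step 2: $\Lambda^*\to\infty$.}
Suppose that $\Lambda^*$ is bounded along a subsequence. By Step 1, \eqref{factor} and \eqref{pick}, the function $T\Im S'(T\zeta)$ is then bounded on each compact subset of $\HH$, uniformly along the subsequence. This function does not depend on $\gamma$.

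The limit process is translation invariant. By a diagonal argument, there are integers $j\to\infty$ with $j=o(T)$ such that the local statistics near $(T-2j,-j)$ have the same limit. Apply Step 1 to this new sequence. It gives, for some values of the parameter, zeros $z$ of $S_{T-2j,-j}'$ with $z/T$ in a compact subset of $\HH$. But on such a set, with constants depending on the set,
\[
\Im S_{T-2j,-j}'(z)=\Im S'(z)-\Im\sum_{i=1}^{j}\Bigl(\frac1{z+i}+\frac1{z+T-i}\Bigr)\ge\frac{cj-C}{T}>0.
\]
This is a contradiction.

\smallskip\noindent\emph{Step 3: returning to $\gamma$.}
Fix an integer $M>2C_0+1$, and let $\delta_0=\pi M/\y^*$. Apply Lemma \ref{lem:local} to $S^*$ and $L(z)=-\delta z$, for $0\le\delta\le\delta_0$. By Step 2, at the parameter $\gamma^*-\delta$ there is a critical point $\zc^*+o(\y^*)$, and its value of $\Lambda$ is $\Lambda^*(1+o(1))$.

For $\delta=\delta_0$, the critical value has imaginary part $\pi(m+\frac12-M)+o(1)$. Proposition \ref{prop:height} gives
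\[
\Ht(T,0;\gamma^*-\delta_0)\le H+2C_0+1-M+o(1)<H.
\]
By monotonicity, $\gamma^*-\delta_0<\gamma<\gamma^*$. Hence $\zc$ exists, $\Lambda\to\infty$, and $u$ stays in a compact subset of $\HH$.

By the sufficiency part, every limit point of $u$ defines the same process as $u_*$. The three densities determine the slope, so $u\to u_*$.\qed

\section{Optimality and applications: proofs of Theorem \ref{thm:lower} and Corollaries \ref{cor:GP}, \ref{cor:limit}}\label{sec:appl}

\subsection{The lower bound}
By Lemma \ref{lem:height}, \eqref{kernel} and \eqref{steps}, the factor $1/(w-z)$ cancels in the following difference:
\[
J(t,x)-J(t+1,x+1)=\frac1{t(t+1)}\cdot\frac1{2\pi\ii}\int F_{t,x}(z)\,dz\cdot\frac1{2\pi\ii}\oint\frac{dw}{F_{t+2,x+1}(w)}.
\]
For the three points in Theorem \ref{thm:lower}, use the contours of Section \ref{sub:contours} with $k=5$. By symmetry, each of the two normalized integrals is $1/\pi$ times the imaginary part of the integral over the upper half of its contour. The links and tails are exponentially small, and on the central parts we apply Laplace's method with $|\phi'(0)|^2=2\y^2$. Also,
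\[
t(t+1)\frac{F_{t+2,x+1}(\zc)}{F_{t,x}(\zc)}=-\zc(\zc+T)\bigl(1+O(1/\Lambda)\bigr).
\]
We obtain
\[
J(t,x)-J(t+1,x+1)=\frac{2\sin\theta_0\sin\theta_1}{\pi\Lambda}\Bigl(\sin(\omega+\vartheta)\sin(\omega+\vartheta')+O(\Lambda^{-1/2})\Bigr),
\]
where $\omega=\Im S_{t,x}(\zc)$, and the real numbers $\vartheta,\vartheta'$ are the same for all three points.

By \eqref{steps}, the three values of $\omega-\Im S(\zc)$ are $0$, $\theta_1$ and $-\theta_0$. They cut the circle $\R/\pi\Z$ into arcs of lengths $\theta_0,\theta_1,\theta_2$. So each of the two sines has modulus less than $\sin(\theta/2)$ at no more than one of the three points. At a remaining point, their product has modulus at least $\sin^2(\theta/2)$. This proves Theorem \ref{thm:lower}.\qed

\subsection{Regular initial data}
Under (A1) and (A2), \cite[Proposition 2.6]{GP} states that for large $N$ the point $\zc$ exists and $\zc/T$ lies in a fixed compact subset of $\HH$. By Lemma \ref{lem:factor},
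\[
\Lambda\ge\frac{2\y^4}{d_0d_1}\sum_{p\in\mathfrak P}\frac{|p|(p+T)}{|\zc-p|^4}.
\]
By (A1), the middle third of $(-T,0)$ contains at least a constant multiple of $T$ particles. Each contributes at least a constant to the right-hand side. So $\Lambda/T$ is bounded below, and it is bounded above by Lemma \ref{lem:size}. Theorems \ref{thm:main} and \ref{thm:lower} now give Corollary \ref{cor:GP}.\qed

\subsection{Convergent actions}
If $\Phi$ has no zero in $\HH$, then $\zc/T$ cannot converge to a point of $\HH$. If $\Phi(\zeta_*)=0$, then Hurwitz's theorem and Lemma \ref{lem:factor} show that this zero is simple and that $\zc/T\to\zeta_*$. Hence $\Lambda/n\to(\Im\zeta_*)^2|\Phi'(\zeta_*)|>0$. In both cases Corollary \ref{cor:limit} follows from Theorem \ref{thm:iff}.\qed

\appendix
\section{Other noncolliding processes}\label{app}

The constants in Theorem \ref{thm:main} do not depend on $\beta$ or on the slope, so the bound survives degenerations of the model. We use the formula
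\begin{equation}\label{digamma}
S_{t,x}'(z)=\gamma+\Psi(z-x+t)-\Psi(x-z)+\sum_i\frac1{z-a_i},\qquad\Psi=\Gamma'/\Gamma.
\end{equation}

\subsection{Noncolliding Poisson random walk}
By \cite[Theorem A.1 and its proof]{GP}, rate one Poisson walks started from $\vec a$ and conditioned not to collide have the correlation kernel
\[
K^{\mathrm P}(\tau_1,x_1;\tau_2,x_2)=\lim_{\beta\to0}(-\beta)^{\Dx}K(\lfloor\tau_1/\beta\rfloor,x_1;\lfloor\tau_2/\beta\rfloor,x_2).
\]

\begin{corollary}
Let $\vec a$ and $\tau>0$ be arbitrary. Suppose that
\[
P(z)=\log\tau-\Psi(-z)+\sum_i\frac1{z-a_i}
\]
vanishes at $\zc\in\HH$. Put $\Lambda=(\Im\zc)^2|P'(\zc)|$, $\upsilon=-\zb/\tau$ and $\Delta\tau=\tau_1-\tau_2$. If $\tau_1,\tau_2>0$ and
\[
k:=1+\max_i\bigl(|x_i|/|\upsilon|+|\tau_i-\tau|\bigr)\Im\upsilon<c_\circ\sqrt\Lambda,
\]
then
\[
\Bigl|K^{\mathrm P}(\tau_1,x_1;\tau_2,x_2)-\frac1{2\pi\ii}\int_{\bar\upsilon}^{\upsilon}e^{w\Delta\tau}w^{-\Dx-1}dw\Bigr|\le\frac{Ck^2}{\Lambda}\,e^{\Delta\tau\Re\upsilon}|\upsilon|^{-\Dx}.
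\]
The path crosses $(-\infty,0)$ if $\Delta\tau>0$, and $(0,\infty)$ otherwise.
\end{corollary}

\begin{proof}
Take $T=\lfloor\tau/\beta\rfloor$ and let $\beta\to0$. By \eqref{digamma}, $S'\to P$ locally uniformly in $\HH$. By Hurwitz's theorem, the critical point, $\Lambda$ and $k$ converge to the stated values, and $u/\beta\to-\bar\upsilon$. Substitute $v=-\beta w$ in \eqref{sine}, multiply \eqref{mainbound} by $\beta^{\Dx}$, and pass to the limit.
\end{proof}

\subsection{Dyson Brownian Motion}
Let $R_n$ be the $n$-point correlation function of the eigenvalues of $\operatorname{diag}(\alpha_1,\dots,\alpha_N)+\sqrt\tau\,\mathsf G$, where $\mathsf G$ is a GUE matrix with entries of variance one.

\begin{corollary}
Let $\alpha_i,\xi\in\R$ and $\tau>0$ be arbitrary. Suppose that
\[
Q(z)=\frac{z-\xi}{\tau}+\sum_i\frac1{z-\alpha_i}
\]
vanishes at $\zc\in\HH$. Put $\Lambda=(\Im\zc)^2|Q'(\zc)|$ and $\varrho=\Im\zc/(\pi\tau)$. If $w_1,\dots,w_n\in\R$ and $k:=1+\pi\max_i|w_i|<c_\circ\sqrt\Lambda$, then
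\[
\Bigl|\varrho^{-n}R_n\Bigl(\xi+\frac{w_1}\varrho,\dots,\xi+\frac{w_n}\varrho\Bigr)-\det\Bigl[\frac{\sin\pi(w_i-w_j)}{\pi(w_i-w_j)}\Bigr]_{i,j=1}^n\Bigr|\le\frac{C_nk^2}{\Lambda},
\]
where $C_n$ depends only on $n$.
\end{corollary}

\begin{proof}
Take $\beta=\frac12$, $T=\lfloor M\tau\rfloor$, $a_i=\frac12\alpha_i\sqrt M+O(1)$ and $x=\lfloor\frac12(M\tau+\xi\sqrt M)\rfloor$. By \cite[Theorem A.2]{GP}, as $M\to\infty$ the correlation functions at time $T$, with space rescaled by $\frac12\sqrt M$, converge to $R_n$. By \eqref{digamma},
\[
\tfrac12\sqrt M\,S_{T,x}'\bigl(\tfrac12\sqrt Mz\bigr)\to Q(z).
\]
Hence $\Lambda$ converges, and $\theta_0,\theta_1\sim\pi\varrho/\sqrt M$. The norm of the displacement that corresponds to $w_i/\varrho$ tends to $\pi|w_i|$.

Let $\rho=(\theta_0+\theta_1)/\pi$, so that $\sin\theta_2\le\pi\rho$. Theorem \ref{thm:main}(a), applied at $(T,x)$, gives at equal times
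\[
(-|u|)^{\Dx}K=\frac{\sin(\pi\rho\Dx)}{\pi\Dx}+O(\rho k^2/\Lambda).
\]
Divide by $\rho$, take determinants, and let $M\to\infty$.
\end{proof}

\end{document}
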